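\documentclass[12pt,reqno]{amsart}

\usepackage{a4,amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{que}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\gH}{\mathrel{\mathcal{H}}}
\newcommand{\ew}{\varepsilon}
\newcommand{\lt}{\triangleleft}
\newcommand{\rt}{\triangleright}
\newcommand{\cut}[4]{\langle {#1},{#2}\mid {#3},{#4}\rangle}
\newcommand{\st}{\: :\:}

\begin{document}

\title[Presentations and finite Green index]{Presentations for subsemigroups of finite Green index and their Sch\"utzenberger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S$ be a finitely presented semigroup, and let $T$ be a subsemigroup of finite Green index.
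Cain, Gray and Ru\v{s}kuc asked whether $T$ must be finitely presented, and whether the relative Sch\"utzenberger groups of $S\setminus T$ must be.
We settle both questions.
The Sch\"utzenberger groups are always finitely presented.
The subsemigroup need not be, even if $S$ embeds in a group and the index is $2$, and in that setting its finite presentability is undecidable.
Finally, we prove that $T$ is finitely presented when its relative boundary is finite.
This contains both the Reidemeister--Schreier Theorem for subgroups of finite index and Ru\v{s}kuc's theorem for subsemigroups with finite complement.
The positive results rest on a two-sided version of the rewriting method that Mayr and Ru\v{s}kuc used for subalgebras of finite co-rank.
\end{abstract}

\maketitle

\section{The results}
\label{sec-intro}

In all that follows $S$ is a semigroup, $T$ is a subsemigroup, and $C:=S\setminus T$.
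The \emph{relative Green's relations} on $S$ are given by
\[
x\gR y \iff xT^1=yT^1,\qquad x\gL y\iff T^1x=T^1y,\qquad \mathcal{H}:=\mathcal{R}\cap\mathcal{L}.
\]
For an $\mathcal H$-class $H$, the elements $t\in T^1$ with $Ht=H$ induce a group $\Gamma(H)$ of permutations of $H$, its \emph{relative Sch\"utzenberger group}.
Following Gray and Ru\v{s}kuc \cite{gr08}, we say that $T$ has \emph{finite Green index} if $C$ consists of a finite number $n$ of $\mathcal H$-classes; the index is then $n+1$.
Subgroups of finite index in groups, and subsemigroups with finite complement, are the two motivating examples.

Cain, Gray and Ru\v{s}kuc \cite[Section 1 and Question 6.2]{cgr} posed the following problem; see also \cite[Section 2]{cm}.
Suppose that $S$ is finitely presented and that $T$ has finite Green index.
\begin{enumerate}[label=(\roman*),leftmargin=10mm]
\item Is $T$ finitely presented?
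\item Is $\Gamma(H)$ finitely presented for every $\mathcal H$-class $H\subseteq C$?
\end{enumerate}
We answer both parts. Our main theorem gives a positive answer to (ii):

\begin{thm}
\label{thm-groups}
Let $S$ be a finitely presented semigroup, and let $T$ be a subsemigroup of finite Green index.

Then the relative Sch\"utzenberger group of every $\mathcal H$-class in $S\setminus T$ is finitely presented.
\end{thm}

By \cite[Theorem 6.1]{cgr}, if the index is finite, and $T$ and all these groups are finitely presented, then so is $S$. We therefore obtain a criterion for extensions:

\begin{cor}
\label{cor-ext}
Let $T$ be a finitely presented subsemigroup of finite Green index in a semigroup $S$.

Then $S$ is finitely presented if and only if the relative Sch\"utzenberger groups of all $\mathcal H$-classes in $S\setminus T$ are finitely presented.
\end{cor}

Taking $S=M\times\{1,h\}$ with $h^2=h$, and $T=M\times\{1\}$, we also recover one implication of the main theorem of \cite{ru00}:

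\begin{cor}[{\cite{ru00}}]
\label{cor-ideals}
Let $M$ be a finitely presented monoid with finitely many left and right ideals.

Then all Sch\"utzenberger groups of $M$ are finitely presented.
\end{cor}

The answer to (i) is negative, and every infinite finitely presented group gives rise to a counterexample.
In the next statement $\langle h\rangle$ and $\langle x\rangle$ are free monogenic monoids, and $\ast$ is the free product of monoids.

\begin{thm}
\label{thm-counter}
Let $G$ be a finitely presented group, and let
\[
S:=\bigl(G\times\langle h\rangle\bigr)\ast\langle x\rangle,\qquad T:=S\setminus Gh.
\]

Then $S$ is finitely presented and embeds in a group, and $T$ is a submonoid of Green index $2$.
Moreover, $T$ is finitely presented if and only if $G$ is finite.
\end{thm}

\begin{cor}
\label{cor-undec}
No algorithm decides, given a finite presentation of a group-embeddable monoid $S$ and a finite generating set of a submonoid $T$ of Green index $2$, whether $T$ is finitely presented.
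\end{cor}

The failure is caused by the way in which multiplication by $T$ carries elements of $C$ into $T$.
For a generating set $B$ of $T$, define the \emph{relative boundary} of $T$ to be
\[
\partial_B T:=T\cap(BC\cup CB).
\]

\begin{thm}
\label{thm-boundary}
Let $S$ be a finitely presented semigroup, and let $T$ be a subsemigroup of finite Green index such that $\partial_BT$ is finite for some finite generating set $B$ of $T$.

Then $T$ is finitely presented.
\end{thm}

The relative boundary is empty for a subgroup of a group, and finite when $C$ is finite.
Thus Theorem \ref{thm-boundary} is a common generalisation of the Reidemeister--Schreier Theorem \cite[Section II.4]{ls} and of Ru\v{s}kuc's theorem on subsemigroups with finite complement \cite[Theorem 1.3]{ru98}.

The closest earlier results are in \cite{cgr}.
There it is shown that finite generation passes from $S$ to $T$ and to the groups $\Gamma(H)$, and that for group-embeddable $S$ the existence of a finite Malcev presentation passes to $T$.
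By Theorem \ref{thm-counter}, the latter result does not hold for ordinary presentations.
Theorem \ref{thm-counter} also explains the difficulty in Theorem \ref{thm-groups}: the groups $\Gamma(H)$ are defined by the action of $T$, but we have no finite presentation of $T$ to rewrite.

We get around this by adapting the method with which Mayr and Ru\v{s}kuc \cite{mr}, building on Lewin \cite{lewin}, proved that subalgebras of finite co-rank in finitely presented algebras over a commutative Noetherian ring are finitely presented.
They rewrite into a module built from formal triples, and find finitely many relations that identify each element with its rewritten form.
Our version rewrites from both ends of a word at once.
It yields a finite presentation of $S$ as a set acted upon by the generators of $T$ from both sides, and this exists whether or not $T$ is finitely presented.

Section \ref{sec-outline} deduces Theorem \ref{thm-groups} from two lemmas, which are established in Sections \ref{sec-biact} and \ref{sec-cover}.
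Theorem \ref{thm-boundary} is proved in Section \ref{sec-boundary}, and Theorem \ref{thm-counter} with its corollary in Section \ref{sec-counter}.
In Section \ref{sec-conc} we show that both halves of the relative boundary matter, compare our results with those for groups and algebras, and ask two questions.

\section{Proof outline}
\label{sec-outline}

\subsection{Notation and terminology}
\label{subs-notation}

Until the end of Section \ref{sec-boundary}, $S$ is finitely presented and $C$ consists of $n<\infty$ many $\mathcal H$-classes.
Adjoining a new identity to $S$ and $T$ affects neither finite presentability, nor $C$, its $\mathcal H$-classes and their groups, nor the relative boundary.
So we assume that $S$ is a monoid and $T$ is a submonoid, and we use monoid presentations.
(A monoid is finitely presented as a monoid precisely when it is so as a semigroup.)
Mappings are composed from right to left.

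We need the following known facts; see \cite[Section 2 and Theorem 5.2]{cgr}.
\begin{enumerate}[label=(G\arabic*),leftmargin=12mm]
\item\label{G1} $\mathcal R$ is a left congruence and $\mathcal L$ is a right congruence. Each of their classes is contained in $T$ or in $C$.
\item\label{G2} If $t\in T$, and $x$ and $xt$ lie in the same $\mathcal H$-class $H$, then $Ht=H$. The group $\Gamma(H)$ acts regularly on $H$.
\item\label{G3} The monoid $T$ and the groups $\Gamma(H)$ with $H\subseteq C$ are finitely generated.
\end{enumerate}
Since $T$ is closed under multiplication, $uxv\in C$ with $u,v\in T$ implies that $x,ux,xv\in C$. This will be used without comment.

For $x\in C$ let $H_x$ be the $\mathcal H$-class of $x$.
By \ref{G2} it is a group with identity $x$, isomorphic to $\Gamma(H_x)$, under the operation
\[
y*z:=sxt,\quad\text{where } y=sx,\ z=xt,\ s,t\in T.
\]
Thus $y*z=yt=sz$.
The symbol $H_x$ always refers to this group structure, which depends on $x$.
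For $y,z,w\in H_x$ and $s,t\in T$ we have
\begin{equation}
\label{eq-heap}
w=zt\ \Rightarrow\ y*z^{-1}*w=yt,\qquad\quad y=sz\ \Rightarrow\ y*z^{-1}*w=sw.
\end{equation}
Indeed, in the first case $g:=xt\in H_x$ by \ref{G2}, and $w=z*g$, $yt=y*g$. The second case is dual.
In particular, for $x'\in H_x$ the product of $y$ and $z$ in $H_{x'}$ equals $y*x'^{-1}*z$, computed in $H_x$. Hence
\begin{equation}
\label{eq-base}
H_x\to H_{x'},\ y\mapsto y*x',\quad\text{is an isomorphism.}
\end{equation}

A mapping $f\colon G\to G'$ between groups is \emph{affine} if its \emph{linear part} $f^\circ\colon y\mapsto f(y)f(1)^{-1}$ is a homomorphism.
A composite of affine mappings is affine, and $(fg)^\circ=f^\circ g^\circ$.
An affine mapping is determined by its values at $1$ and on a generating set.
Two homomorphisms $G\to G'$ are \emph{conjugate} if they differ by an inner automorphism of $G'$.

\subsection{Reduction to biacts}
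\label{subs-biacts}

Fix a finite generating set $B$ of $T$, and let $F:=B^\ast$ be the free monoid on $B$.
The empty word is $\ew$, and $\overline{w}$ is the element represented by a word $w$.
A \emph{biact} will mean a set with commuting left and right actions of $F$.
For example, $S$ is a biact via $usv:=\overline{u}s\overline{v}$.

Let $D$ consist of $1$ and one element from each $\mathcal H$-class in $C$. Then $D$ is finite, and
\begin{equation}
\label{eq-TD}
S=TD=DT.
\end{equation}
The free biact on $D$ is the set of formal triples
\[
\Omega:=\bigl\{[u,d,v]\st u,v\in F,\ d\in D\bigr\},\qquad u'[u,d,v]v':=[u'u,d,vv'],
\]
and we have a surjective homomorphism of biacts
\[
\psi\colon\Omega\to S,\qquad [u,d,v]\mapsto \overline{u}d\overline{v}.
\]
The \emph{congruence generated} by $W\subseteq\Omega\times\Omega$ is the least equivalence containing $(u\omega v,u\omega'v)$ for all $(\omega,\omega')\in W$ and $u,v\in F$.
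The following lemma, proved in Section \ref{sec-biact}, is the only place where the defining relations of $S$ are used.

\begin{lemma}
\label{le-biact}
The congruence $\ker\psi$ is generated by a finite set $W$.
\end{lemma}

\subsection{Reduction to blocks}
\label{subs-blocks}

Multiplication by an element of $T$ may spread one $\mathcal H$-class over several.
We therefore refine the $\mathcal H$-classes to a partition that both actions respect.
This step corresponds to the passage from a subalgebra to an ideal in \cite[Lemma 2.1]{mr}; compare also the syntactic congruences in \cite{rt}.

\begin{lemma}
\label{le-virtual}
Let $x\in C$ and $u\in T$ with $ux\in C$.
Then $Q:=\{y\in H_x\st uy\in H_{ux}\}$ is a subgroup of index at most $n$ in $H_x$, and $y\mapsto uy$ is a homomorphism $Q\to H_{ux}$.
The dual statement holds for right multiplication.
\end{lemma}

\begin{proof}
Let $y,z\in H_x$ with $uy\gH uz$, and choose $t\in T$ with $zt=x$.
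Then $y*z^{-1}=yt$ by \eqref{eq-heap}.
By \ref{G1}, from $yt\gR x$ we get $uyt\gR ux$, and from $uy\gL uz$ we get $uyt\gL uzt=ux$.
Thus
\[
uy\gH uz\ \Rightarrow\ y*z^{-1}\in Q.
\]
As $x\in Q$, this shows that $Q$ is a subgroup.
The set $uH_x$ lies in the $\mathcal R$-class of $ux$, hence in $C$, and so it meets at most $n$ of the $\mathcal H$-classes. Therefore $Q$ has at most $n$ cosets.
Finally, let $y,z\in Q$ and write $z=xt'$ with $t'\in T$.
Then $uz=(ux)t'$, so the product of $uy$ and $uz$ in $H_{ux}$ is $uyt'=u(y*z)$.
\end{proof}

For $x,y\in S$ write $x\approx y$ if $x,y\in T$ or $x\gH y$, and define
\[
x\sim y\iff uxv\approx uyv\ \text{ for all } u,v\in T.
\]
The equivalence $\sim$ is preserved by left and right multiplication by $T$.
One of its classes is $T$. We call the others \emph{blocks}; each lies in an $\mathcal H$-class of $C$.

\begin{lemma}
\label{le-blocks}
There are finitely many blocks.
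For $x\in C$, the block $P$ of $x$ is a subgroup of finite index in $H_x$.
If $u,v\in T$ and $uxv\in C$, then $y\mapsto uyv$ is a homomorphism $P\to H_{uxv}$.
\end{lemma}

\begin{proof}
For $u,v\in T$ put
\[
Q_{u,v}:=\begin{cases}
H_x & \text{if } ux\in T,\\
\{y\in H_x\st uy\in H_{ux}\} & \text{if } ux\in C,\ uxv\in T,\\
\{y\in H_x\st uy\in H_{ux},\ uyv\in H_{uxv}\} & \text{if } uxv\in C.
\end{cases}
\]
By Lemma \ref{le-virtual} and its dual, $Q_{u,v}$ is a subgroup of index at most $n^2$, and in the third case $y\mapsto uyv$ is a homomorphism $Q_{u,v}\to H_{uxv}$.
Clearly $P\subseteq Q_{u,v}$.
Conversely, $y\in Q_{u,v}$ implies $uyv\approx uxv$: in the first case $uy\gR ux$ gives $uy\in T$, in the second $uyv\gL uxv$ gives $uyv\in T$, and the third is immediate.
So $P$ is the intersection of all $Q_{u,v}$.

By \ref{G3} the group $H_x$ is finitely generated, so it has only finitely many subgroups of index at most $n^2$.
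Their intersection $K_x$ has finite index and lies in $P$.
For any $x'\in H_x$ we have $K_{x'}=K_x*x'$ by \eqref{eq-base}, so the block of $x'$ contains a coset of $K_x$.
Hence each of the $n$ classes in $C$ contains only finitely many blocks.
\end{proof}

Let $P_i$ ($i\in I$) be the blocks. Choose $x_i\in P_i$, and regard $P_i$ as a subgroup of $H_{x_i}$. By Lemma \ref{le-blocks} it is finitely generated.
For $u,v\in T$, the set $uP_iv$ is contained either in $T$ or in a block $P_j$.
In the latter case we call $P_i\to P_j$, $y\mapsto uyv$, a \emph{multiplication map}.
It is a \emph{left} one if $v=1$, and a \emph{right} one if $u=1$.

\begin{lemma}
\label{le-linear}
Multiplication maps are affine, and for all $i,j\in I$ the following hold:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=10mm]
\item all right multiplication maps $P_i\to P_j$ have the same linear part;
\item the linear parts of the multiplication maps $P_i\to P_j$ lie in finitely many conjugacy classes.
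\end{enumerate}
\end{lemma}

\begin{proof}
A multiplication map $f\colon P_i\to P_j$ is a homomorphism into $H_{f(x_i)}$ by Lemma \ref{le-blocks}.
So $y\mapsto f(y)*f(x_i)^{-1}$ is a homomorphism into $H_{x_j}$ by \eqref{eq-base}, and $f$ is affine.

Let $y\in P_i$, and write $y=sx_i=x_it$ with $s,t\in T$.
If $f$ is a right multiplication map, then $f(y)=sf(x_i)$, and \eqref{eq-heap} gives
\[
f^\circ(y)=f(y)*f(x_i)^{-1}*x_j=sx_j.
\]
This does not depend on $f$, which proves (a).
If $f$ is a left multiplication map, then $f(y)=f(x_i)t$, and \eqref{eq-heap} gives
\[
f(x_i)^{-1}*f^\circ(y)*f(x_i)=x_j*f(x_i)^{-1}*f(y)=x_jt.
\]
So all left multiplication maps $P_i\to P_j$ have conjugate linear parts.
An arbitrary multiplication map $P_i\to P_j$ is a left one $P_i\to P_k$ followed by a right one $P_k\to P_j$.
The conjugacy class of its linear part is therefore determined by $k\in I$, and (b) follows.
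\end{proof}

\subsection{Proof for blocks}
\label{subs-proof}

The finiteness in Lemma \ref{le-linear} allows us to cover all the blocks simultaneously by finitely presented groups, keeping both actions and the finitely many relations $W$.
This is carried out in Section \ref{sec-cover}, with the following outcome:

\begin{lemma}
\label{le-cover}
There exist finitely presented groups $\Delta_i$, homomorphisms $\eta_i\colon\Delta_i\to P_i$ $(i\in I)$, a biact structure on the disjoint union $X:=\{0\}\cup\bigcup_{i\in I}\Delta_i$, and a biact homomorphism $\sigma\colon\Omega\to X$, such that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=10mm]
\item if $\psi(\omega)\in P_i$, then $\sigma(\omega)\in\Delta_i$ and $\eta_i\sigma(\omega)=\psi(\omega)$;
\item $W\subseteq\ker\sigma$;
\item if $v\in F$ and $P_iv\subseteq P_i$, then the right action of $v$ on $\Delta_i$ is right multiplication by an element of the group $\Delta_i$.
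\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-groups}]
By Lemmas \ref{le-biact} and \ref{le-cover}(b) we have $\ker\psi\subseteq\ker\sigma$.
So $\sigma=\chi\psi$ for a biact homomorphism $\chi\colon S\to X$.
Fix $i\in I$. By Lemma \ref{le-cover}(a), for all $y\in P_i$ we have $\chi(y)\in\Delta_i$ and $\eta_i\chi(y)=y$.

Let $z\in P_i$, and choose $v\in F$ with $x_iv=z$.
Then $yv=y*z\in P_i$ for all $y\in P_i$.
By Lemma \ref{le-cover}(c) there is $g\in\Delta_i$ with $\chi(y*z)=\chi(y)g$ for all $y\in P_i$.
Setting $y=x_i$ shows that $g=\chi(x_i)^{-1}\chi(z)$.
Consequently
\[
\tau\colon P_i\to\Delta_i,\qquad y\mapsto\chi(x_i)^{-1}\chi(y),
\]
is a group homomorphism, and $\eta_i\tau$ is the identity on $P_i$.

Thus $P_i$ is a retract of the finitely presented group $\Delta_i$.
It is then itself finitely presented, because $\ker\eta_i$ is the normal closure of the elements $g^{-1}\tau\eta_i(g)$, with $g$ running through a finite generating set of $\Delta_i$.
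Since $P_i$ has finite index in $H_{x_i}\cong\Gamma(H_{x_i})$, the latter group is finitely presented too.
Every $\mathcal H$-class in $C$ contains some $x_i$, and the theorem follows.
\end{proof}

\section{Two-sided rewriting (Lemma \ref{le-biact})}
\label{sec-biact}

Here we establish Lemma \ref{le-biact}:
\emph{the kernel of $\psi\colon\Omega\to S$ is a finitely generated congruence.}
As in \cite[Section 4]{mr}, we first construct a rewriting mapping $\varphi$, and then list relations which make it inverse to $\psi$.

\subsection{The rewriting mapping}

Let $A:=B\cup D$. This is a finite generating set of $S$, so $S$ has a finite presentation $\langle A\mid R\rangle$. We regard $F$ as a submonoid of $A^\ast$.

We move elements of $D$ through words as in \cite[Section 3]{cgr}.
By \eqref{eq-TD}, for $d\in D$ and $a\in A$ we may choose $\lambda(d,a),\rho(a,d)\in F$ and $d\lt a,\ a\rt d\in D$ such that in $S$
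\begin{equation}
\label{eq-push}
da=\overline{\lambda(d,a)}\,(d\lt a),\qquad ad=(a\rt d)\,\overline{\rho(a,d)}.
\end{equation}
For $d=1$ and $b\in B$ we choose
\begin{equation}
\label{eq-norm}
\lambda(1,b)=\rho(b,1)=b,\qquad 1\lt b=b\rt 1=1.
\end{equation}
These four functions extend uniquely from letters to words, subject to $d\lt\ew=\ew\rt d=d$, $\lambda(d,\ew)=\rho(\ew,d)=\ew$, and
\begin{align*}
d\lt pq&=(d\lt p)\lt q, & \lambda(d,pq)&=\lambda(d,p)\,\lambda(d\lt p,q),\\
pq\rt d&=p\rt(q\rt d), & \rho(pq,d)&=\rho(p,q\rt d)\,\rho(q,d)
\end{align*}
for $p,q\in A^\ast$.
By induction, \eqref{eq-push} holds for all words over $A$, and \eqref{eq-norm} for all words over $B$.

For $d,e\in D$ choose $\mu(d,e)\in\Omega$ with $\psi\mu(d,e)=de$, and for $p,q\in A^\ast$ define
\[
\cut{d}{p}{q}{e}:=\lambda(d,p)\ \mu(d\lt p,\,q\rt e)\ \rho(q,e)\ \in\Omega.
\]
In other words, $d$ travels to the right through $p$, and $e$ travels to the left through $q$, and the results are multiplied where they meet.
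The definitions give
\begin{equation}
\label{eq-value}
\psi\cut{d}{p}{q}{e}=d\,\overline{pq}\,e
\end{equation}
and, for all $p,p',q,q'\in A^\ast$,
\begin{equation}
\label{eq-local}
\cut{d}{pp'}{q'q}{e}=\lambda(d,p)\,\cut{d\lt p}{p'}{q'}{q\rt e}\,\rho(q,e).
\end{equation}
The rewriting mapping is
\[
\varphi\colon A^\ast\to\Omega,\qquad w\mapsto\cut{1}{w}{\ew}{1}.
\]

\subsection{Defining relations}

Let $W$ be the union of the three finite sets
\begin{align*}
W_A&:=\bigl\{\bigl(\cut{d}{a}{\ew}{e},\ \cut{d}{\ew}{a}{e}\bigr)\st d,e\in D,\ a\in A\bigr\},\\
W_R&:=\bigl\{\bigl(\cut{d}{r}{\ew}{e},\ \cut{d}{r'}{\ew}{e}\bigr)\st d,e\in D,\ (r,r')\in R\bigr\},\\
W_D&:=\bigl\{\bigl(\cut{1}{d}{\ew}{1},\ [\ew,d,\ew]\bigr)\st d\in D\bigr\},
\end{align*}
and let $\equiv$ be the congruence generated by $W$.
By \eqref{eq-value} it is contained in $\ker\psi$.

\begin{lemma}
\label{le-phi}
The following hold:
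\begin{enumerate}[label=\textup{(\alph*)},leftmargin=10mm]
\item $\varphi(pq)\equiv\cut{1}{p}{q}{1}$ for all $p,q\in A^\ast$;
\item if $w,w'\in A^\ast$ and $\overline{w}=\overline{w'}$, then $\varphi(w)\equiv\varphi(w')$;
\item $\varphi(udv)\equiv[u,d,v]$ for all $u,v\in F$ and $d\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p,q\in A^\ast$ put $d':=1\lt p$ and $e':=q\rt 1$.

(a) For $a\in A$, using \eqref{eq-local} and $W_A$, we have
\begin{align*}
\cut{1}{pa}{q}{1}&=\lambda(1,p)\,\cut{d'}{a}{\ew}{e'}\,\rho(q,1)\\
&\equiv\lambda(1,p)\,\cut{d'}{\ew}{a}{e'}\,\rho(q,1)=\cut{1}{p}{aq}{1}.
\end{align*}
So the meeting point can be moved one letter at a time, and (a) follows.

(b) It is enough to treat $w=prq$ and $w'=pr'q$ with $(r,r')\in R$.
By (a), \eqref{eq-local} and $W_R$,
\begin{align*}
\varphi(prq)\equiv\cut{1}{pr}{q}{1}&=\lambda(1,p)\,\cut{d'}{r}{\ew}{e'}\,\rho(q,1)\\
&\equiv\lambda(1,p)\,\cut{d'}{r'}{\ew}{e'}\,\rho(q,1)\\
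&=\cut{1}{pr'}{q}{1}\equiv\varphi(pr'q).
\end{align*}

(c) By (a), \eqref{eq-local}, \eqref{eq-norm} and $W_D$,
\[
\varphi(udv)\equiv\cut{1}{ud}{v}{1}=u\,\cut{1}{d}{\ew}{1}\,v\equiv u[\ew,d,\ew]v=[u,d,v].\qedhere
\]
\end{proof}

If $\psi[u,d,v]=\psi[u',d',v']$, then the words $udv$ and $u'd'v'$ represent the same element of $S$, and Lemma \ref{le-phi} yields
\[
[u,d,v]\equiv\varphi(udv)\equiv\varphi(u'd'v')\equiv[u',d',v'].
\]
So $W$ generates $\ker\psi$, as Lemma \ref{le-biact} asserts.

\section{Finitely presented covers of the blocks (Lemma \ref{le-cover})}
\label{sec-cover}

Our task now is Lemma \ref{le-cover}:
\emph{the blocks are covered by finitely presented groups which, together with a zero, form a biact that satisfies the relations $W$ and in which right stabilisers act by translations.}

\subsection{Lifting to free groups}

Define a finite directed graph with vertex set $I$ as follows.
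For $i,j\in I$ and $b\in B$ there is a \emph{left edge} $i\to j$ labelled $b$ if $bP_i\subseteq P_j$, and a \emph{right edge} $i\to j$ labelled $b$ if $P_ib\subseteq P_j$.
Each edge $e$ comes with a multiplication map $f_e$, namely $y\mapsto by$ or $y\mapsto yb$.
Composing these, we obtain a multiplication map $f_p\colon P_i\to P_j$ for each path $p$ from $i$ to $j$.
We allow the empty path at each vertex, and write $pe$ for $p$ followed by $e$, so that $f_{pe}=f_ef_p$.

For $i\in I$ choose a free group $E_i$ with a finite basis $Y_i$, and an epimorphism $\pi_i\colon E_i\to P_i$.
For each edge $e\colon i\to j$ choose an affine mapping $g_e\colon E_i\to E_j$ with $\pi_jg_e=f_e\pi_i$.
To obtain one, lift the homomorphism $f_e^\circ\pi_i$ using freeness of $E_i$, and lift the element $f_e(x_i)$.
By composition we get an affine mapping $g_p$ for every path $p$ from $i$ to $j$, and
\begin{equation}
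\label{eq-lift}
\pi_jg_p=f_p\pi_i,\qquad \pi_jg_p^\circ=f_p^\circ\pi_i.
\end{equation}

For affine mappings $g,g'\colon E_i\to E_j$ with $\pi_jg=\pi_jg'$, let
\[
Z(g,g'):=\bigl\{g(y)g'(y)^{-1}\st y\in Y_i\cup\{1\}\bigr\}.
\]
This is a finite subset of $\ker\pi_j$. Modulo any normal subgroup containing it, $g$ and $g'$ agree on all of $E_i$.

We want to impose finitely many relations on the groups $E_i$ so that the mappings $g_e$ descend to the quotients.
A relation must then be accompanied by its images along all paths, of which there may be infinitely many.
The next lemma deals with this.

\begin{lemma}
\label{le-closure}
For any finite sets $Z_i\subseteq\ker\pi_i$ $(i\in I)$ there are normal subgroups $N_i$ of $E_i$, each the normal closure of a finite set, such that $Z_i\subseteq N_i\subseteq\ker\pi_i$, and $g_e^\circ(N_i)\subseteq N_j$ for every edge $e\colon i\to j$.
\end{lemma}

\begin{proof}
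By Lemma \ref{le-linear}(b) there is a finite set $\Pi$ of paths, containing all the empty paths, with the following property: for every path $q$ some $p\in\Pi$ has the same initial and terminal vertices as $q$, and has $f_p^\circ$ conjugate to $f_q^\circ$.

Consider a path $p\in\Pi$ from $k$ to $i$, and an edge $e\colon i\to j$.
By \eqref{eq-lift} and surjectivity of $\pi_j$, we can choose $p'\in\Pi$ from $k$ to $j$ and an inner automorphism $\iota$ of $E_j$ with
$\pi_jg_{pe}^\circ=\pi_j\iota g_{p'}^\circ$.
Add $Z(g_{pe}^\circ,\iota g_{p'}^\circ)$ to $Z_j$.
There are finitely many pairs $(p,e)$, so after doing this for all of them the sets $Z_j\subseteq\ker\pi_j$ are still finite.

With these enlarged sets, let $N_i$ be the normal closure in $E_i$ of the finite set
\[
\bigl\{g_p^\circ(z)\st k\in I,\ z\in Z_k,\ p\in\Pi\text{ a path from $k$ to $i$}\bigr\}.
\]
The empty path shows that $Z_i\subseteq N_i$, and \eqref{eq-lift} shows that $N_i\subseteq\ker\pi_i$.
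Let $g_p^\circ(z)$ be one of the displayed elements, let $e\colon i\to j$ be an edge, and let $p',\iota$ be as chosen for $(p,e)$.
Since $Z(g_{pe}^\circ,\iota g_{p'}^\circ)\subseteq N_j$, we have
\[
g_e^\circ\bigl(g_p^\circ(z)\bigr)N_j=\iota\bigl(g_{p'}^\circ(z)\bigr)N_j=N_j,
\]
where the last equality holds because $g_{p'}^\circ(z)$ is one of the normal generators of $N_j$.
Hence $g_e^\circ(N_i)\subseteq N_j$.
\end{proof}

\subsection{Defining relations}

We shall apply Lemma \ref{le-closure} to the sets $Z_j$ made up of the following three kinds of elements.

\begin{enumerate}[label=(Z\arabic*),leftmargin=12mm,itemsep=1mm]
\item\label{Z1}
Suppose that $b,b'\in B$ and $bP_ib'\subseteq P_j$.
There is a path $p$ from $i$ to $j$ consisting of a left edge labelled $b$ and then a right edge labelled $b'$.
There is also a path $q$ from $i$ to $j$ consisting of a right edge labelled $b'$ and then a left edge labelled $b$.
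We have $f_p=f_q$, and we put $Z(g_p,g_q)$ into $Z_j$.

\item\label{Z2}
Whenever there is a path of right edges from $i$ to $k$, fix one such path $r_{ik}$, taking $r_{ii}$ to be empty.
For each right edge $e\colon k\to j$ we have $f_{r_{ik}e}^\circ=f_{r_{ij}}^\circ$ by Lemma \ref{le-linear}(a), and we put $Z(g_{r_{ik}e}^\circ,g_{r_{ij}}^\circ)$ into $Z_j$.

\item\label{Z3}
For each $d\in D\setminus\{1\}$, say $d\in P_i$, fix $\widetilde d\in E_i$ with $\pi_i(\widetilde d)=d$.
Let $\omega=[u,d,v]$ satisfy $\psi(\omega)\in P_j$. Then $d\neq1$, say $d\in P_i$.
There is a unique path $p$ from $i$ which first reads $u$ from right to left along left edges, and then reads $v$ from left to right along right edges.
It ends at $j$, and $\widetilde\omega:=g_p(\widetilde d)$ satisfies $\pi_j(\widetilde\omega)=\psi(\omega)$.
For each $(\omega_1,\omega_2)\in W$ with $\psi(\omega_1)\in P_j$ we put $\widetilde\omega_1\widetilde\omega_2^{-1}$ into $Z_j$.
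\end{enumerate}
Each $Z_j$ is a finite subset of $\ker\pi_j$.
Let $N_i$ be as in Lemma \ref{le-closure}, let $\Delta_i:=E_i/N_i$, and let $\eta_i\colon\Delta_i\to P_i$ be induced by $\pi_i$.
The groups $\Delta_i$ are finitely presented.
For an edge $e\colon i\to j$ we have $g_e(zy)=g_e^\circ(z)g_e(y)$ for all $y,z\in E_i$, and $g_e^\circ(N_i)\subseteq N_j$. So $g_e$ induces an affine mapping $\Delta_i\to\Delta_j$.

For $b\in B$ and $y\in E_i$ define
\[
b\cdot yN_i:=\begin{cases}
g_e(y)N_j&\text{if there is a left edge $e\colon i\to j$ labelled $b$},\\
0&\text{if } bP_i\subseteq T.
\end{cases}
\]
Define $yN_i\cdot b$ in the same way using right edges, and put $b\cdot0=0\cdot b=0$.
As $F$ is free, this gives a left and a right action of $F$ on $X=\{0\}\cup\bigcup_i\Delta_i$.
To see that they commute, let $\delta\in\Delta_i$ and $b,b'\in B$.
If $bP_ib'\subseteq T$, then $(b\cdot\delta)\cdot b'$ and $b\cdot(\delta\cdot b')$ are both $0$. Otherwise they are equal by \ref{Z1}.
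So $X$ is a biact.

Let $\sigma\colon\Omega\to X$ be the biact homomorphism which sends $[\ew,1,\ew]$ to $0$, and $[\ew,d,\ew]$ to $\widetilde dN_i$ for $d\in D\cap P_i$.
By construction,
\[
\sigma(\omega)=\begin{cases}
\widetilde\omega N_j&\text{if }\psi(\omega)\in P_j,\\
0&\text{if }\psi(\omega)\in T.
\end{cases}
\]
This gives part (a) of Lemma \ref{le-cover} and, together with \ref{Z3}, part (b).

For (c) we claim that $g_p^\circ$ and $g_{r_{ik}}^\circ$ agree modulo $N_k$ for every path $p$ of right edges from $i$ to $k$.
This is clear for the empty path.
Suppose it holds for $p$, and let $e\colon k\to j$ be a right edge.
Since $g_e^\circ(N_k)\subseteq N_j$, the mapping $g_{pe}^\circ=g_e^\circ g_p^\circ$ agrees modulo $N_j$ with $g_{r_{ik}e}^\circ$, and hence with $g_{r_{ij}}^\circ$ by \ref{Z2}.
The claim follows by induction.

If now $P_iv\subseteq P_i$, then $v$ labels a path $p$ of right edges from $i$ to $i$.
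Since $r_{ii}$ is empty, $g_p^\circ$ induces the identity on $\Delta_i$.
So $v$ acts on $\Delta_i$ as right multiplication by $g_p(1)N_i$.
This proves (c), and with it Lemma \ref{le-cover} and Theorem \ref{thm-groups}.

\section{Finite relative boundary (Theorem \ref{thm-boundary})}
\label{sec-boundary}

We turn to Theorem \ref{thm-boundary}:
\emph{if $S$ is finitely presented, $T$ has finite Green index, and $\partial_BT$ is finite, then $T$ is finitely presented.}
From the preceding sections we need only Lemma \ref{le-biact}, applied with the given generating set $B$.
We cut each triple at the point where its value first enters $T$.
Such first-entry rewriting is familiar for subsemigroups \cite{crrt,gr11}; for presentations of subacts see \cite{miru}.

For each $y\in\partial_BT$ fix a word $\widehat y\in F$ representing it. The sets
\begin{align*}
U&:=\bigl\{\widehat y,\ b\widehat y,\ \widehat yb\st y\in\partial_BT,\ b\in B\bigr\},\\
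R_1&:=\bigl\{(w,w')\in U\times U\st \overline{w}=\overline{w'}\bigr\}
\end{align*}
are finite.

A \emph{chain} for $\omega=[u,d,v]\in\Omega$ is a sequence
\[
[\ew,d,\ew]=\omega_0,\ \omega_1,\ \dots,\ \omega_m=\omega
\]
in which each term is obtained from the previous one by the action of a letter of $B$ on the left or on the right.
Suppose that $d\neq1$ and $\psi(\omega)\in T$.
Let $k$ be least with $y:=\psi(\omega_k)\in T$.
As $d\in C$, we have $k\geq1$, and so $y\in\partial_BT$.
Writing $\omega=u'\omega_kv'$, we call $u'\widehat yv'\in F$ the \emph{word} of the chain. It represents $\psi(\omega)$.

\begin{lemma}
\label{le-chains}
For $\omega$ as above, the words of any two chains are equal modulo the relations $R_1$.
\end{lemma}

\begin{proof}
Two chains for $\omega$ differ only in the way that the left steps and the right steps are interleaved.
So it suffices to consider the interchange of a left step with an adjacent right step. This alters a single term $\omega_l$.
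If $\psi(\omega_{l-1})\in T$ or $\psi(\omega_{l+1})\in C$, the first term with value in $T$ is the same in both chains, and so are their words.
Otherwise, in each chain that term has index $l$ or $l+1$.
Write $\omega=u''\omega_{l+1}v''$.
Then each of the two words has the form $u''wv''$ with $w\in U$ and $\overline w=\psi(\omega_{l+1})$.
Hence they differ by a relation from $R_1$.
\end{proof}

For $\omega=[u,d,v]$ with $\psi(\omega)\in T$, let $\theta(\omega)$ be the word $uv$ if $d=1$, and the word of some chain for $\omega$ if $d\neq1$.
In either case $\theta(\omega)$ represents $\psi(\omega)$.
Every chain for $\omega$ extends to a chain for $p\omega q$, so by Lemma \ref{le-chains}
\begin{equation}
\label{eq-theta}
\theta(p\omega q)=p\,\theta(\omega)\,q\ \text{ modulo } R_1\qquad(p,q\in F,\ \psi(\omega)\in T).
\end{equation}
Let
\[
R_2:=\bigl\{\bigl(\theta(\omega),\theta(\omega')\bigr)\st(\omega,\omega')\in W,\ \psi(\omega)\in T\bigr\}.
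\]
The finitely many relations $R_1\cup R_2$ hold in $T$. We show that they define it.

Let $(\omega,\omega')\in W$ and $p,q\in F$ with $\psi(p\omega q)\in T$. We claim that
\begin{equation}
\label{eq-step}
\theta(p\omega q)=\theta(p\omega'q)\ \text{ modulo } R_1\cup R_2.
\end{equation}
If $\psi(\omega)\in T$, this follows from \eqref{eq-theta} and $R_2$.
If $\psi(\omega)\in C$, then neither $\omega$ nor $\omega'$ has middle entry $1$.
Take chains for $\omega$ and $\omega'$, all of whose values lie in $C$, and extend them by the same sequence of steps to chains for $p\omega q$ and $p\omega'q$.
Since $\psi(\omega)=\psi(\omega')$, corresponding new terms have equal values, and the two chains have the same word.
Now \eqref{eq-step} follows from Lemma \ref{le-chains}.

Finally, let $w,w'\in F$ with $\overline w=\overline{w'}$.
By Lemma \ref{le-biact}, the triples $[w,1,\ew]$ and $[w',1,\ew]$ are connected by finitely many steps $p\omega q\leftrightarrow p\omega'q$ with $(\omega,\omega')\in W$.
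All the intermediate triples have value $\overline w\in T$.
By \eqref{eq-step}, the words $w=\theta[w,1,\ew]$ and $w'=\theta[w',1,\ew]$ are equal modulo $R_1\cup R_2$.
Thus $\langle B\mid R_1\cup R_2\rangle$ is a finite presentation for $T$.

\section{Counterexamples (Theorem \ref{thm-counter})}
\label{sec-counter}

In this section $G$ is a finitely presented group and $S=(G\times\langle h\rangle)\ast\langle x\rangle$. We prove Theorem \ref{thm-counter}:
\emph{the set $T=S\setminus Gh$ is a submonoid of Green index $2$, and it is finitely presented only when $G$ is finite.}

A finite presentation for $S$ is obtained from a finite monoid presentation for $G$ by adding the generators $h,x$, and relations saying that $h$ commutes with the generators of $G$.
Every element of $S$ can be written uniquely as
\begin{equation}
\label{eq-nf}
m_0xm_1x\cdots xm_k\qquad(k\geq0,\ m_0,\dots,m_k\in G\times\langle h\rangle),
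\end{equation}
and $S$ embeds in the group $(G\times\Z)\ast\Z$.

Define the \emph{degree} to be the homomorphism $S\to\N_0\times\N_0$ which sends $G$ to $(0,0)$, $h$ to $(1,0)$, and $x$ to $(0,1)$.
The elements of degree $(0,0)$ form $G$, and those of degree $(1,0)$ form $C=Gh$.
A product of degree $(1,0)$ has a factor of degree $(1,0)$, so $T$ is a submonoid.
Since $G\subseteq T$ and $Gc=cG=C$ for all $c\in C$, the complement is a single $\mathcal H$-class. Thus $T$ has Green index $2$.

Moreover, $T$ is generated by
\begin{equation}
\label{eq-gens}
G\cup\{h^2,\ h^3,\ x,\ hx,\ xh,\ hxh\}.
\end{equation}
Indeed, let \eqref{eq-nf} be an element of $T$. Each $m_i\notin Gh$ lies in the submonoid generated by $G\cup\{h^2,h^3\}$.
If some $m_i$ lies in $Gh$, then $k\geq1$, and its factor $h$ can be attached to a neighbouring $x$.
In particular $T$ is finitely generated.

If $G$ is finite, then so is $C$, and $T$ is finitely presented by Theorem \ref{thm-boundary}.

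Now let $G$ be infinite, and suppose that $T$ has a finite presentation $\langle B\mid R\rangle$.
By uniqueness in \eqref{eq-nf}, the sets $G(xghx)G$ for $g\in G$ are pairwise disjoint.
So we can choose $g\in G$ such that, for $z:=xghx$, no letter of $B$ and no side of a relation in $R$ represents an element of $GzG$.

Let $w\in B^\ast$ be any word representing $z$. Its degree is $(1,2)$.
If a factor of $w$ has degree $(1,2)$, then the letters outside it represent elements of $G$, and so the factor represents an element of $GzG$.
Hence:
\begin{equation}
\label{eq-nofactor}
\text{no letter or side of a relation that occurs in $w$ has degree $(1,2)$.}
\end{equation}
Exactly one letter of $w$ has degree of the form $(1,j)$.
Here $j\neq0$ because the letter represents an element of $T$, and $j\neq2$ by \eqref{eq-nofactor}.
So $w$ contains one letter of degree $(1,1)$ and one of degree $(0,1)$, and all its other letters have degree $(0,0)$.
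Call $w$ \emph{early} if the letter of degree $(1,1)$ precedes the letter of degree $(0,1)$, and \emph{late} otherwise.

Suppose that $w=prq$ is changed to $w'=pr'q$ by an application of a relation from $R$.
By \eqref{eq-nofactor}, $r$ contains at most one of the two distinguished letters of $w$.
The word $w'$ also represents $z$, and $r'$ has the same degree as $r$.
So either neither of $r,r'$ contains a distinguished letter, or each contains exactly one, and these have the same degree.
In both cases $w$ is early if and only if $w'$ is early.
Therefore the words representing $z$ are either all early or all late.

However,
\[
z=(xgh)\,x=x\,(ghx),
\]
and $x$, $xgh$ and $ghx$ all belong to $T$.
Writing these factors as words over $B$, we obtain an early word from the first factorisation and a late word from the second.
This contradiction proves Theorem \ref{thm-counter}.

\begin{proof}[Proof of Corollary \ref{cor-undec}]
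From a finite presentation of $G$ we can write down a finite presentation of $S$ and, by \eqref{eq-gens}, a finite generating set of $T$.
By Theorem \ref{thm-counter}, an algorithm as in the statement would decide whether $G$ is finite.
This is impossible by the Adian--Rabin Theorem \cite[Section IV.4]{ls}.
\end{proof}

\section{A comparison with groups, boundaries and algebras}
\label{sec-conc}

For a subgroup $T$ of a group $S$, the biact $S$ is the disjoint union of the subbiacts $T$ and $C$.
In that case the chains of Section \ref{sec-boundary} are not needed, and the Reidemeister--Schreier Theorem is obtained from Lemma \ref{le-biact} by discarding the relations whose value lies in $C$.
For semigroups the two parts interact along the relative boundary.

Gray and Ru\v{s}kuc \cite{gr11} proved that a subsemigroup $T$ of a finitely presented semigroup $S$ is finitely presented if $T\cap(AC\cup CA)$ is finite, where $A$ is a finite generating set of $S$.
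Their theorem needs no assumption on the index.
On the other hand, it does not apply to a proper subgroup $T$ of finite index in an infinite group, for which this set is all of $T$.
Theorem \ref{thm-boundary} covers that case because it uses generators of $T$ in place of generators of $S$.

It is not enough in Theorem \ref{thm-boundary} to assume that one half of the relative boundary is finite.
The next example shows this, and also shows that question (i) has a negative answer for unions of groups.
The device of an element $h$ that commutes with a free group and imposes a relation on it appears in \cite{gmp}; compare also the strong semilattices in \cite[Section 4]{cgr}.

\begin{exa}
\label{exa-regular}
Let $G$ be the free group on $\{a,b\}$, and let $N$ be the normal closure of $b$. Then $N$ is free on $\{a^iba^{-i}\st i\in\Z\}$, and so is not finitely generated.
Let $M=G\cup Ge$ be the monoid obtained from $G$ by adjoining $e$ subject to $e^2=ea=eb=e$. Its ideal $Ge$ is a left zero semigroup in bijection with $G$.
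Let $S$ be the quotient of $M\times\{1,h\}$, where $h^2=h$, by the relation $bh=h$.
Then $S$ is finitely presented and, writing $f:=eh$, it is the disjoint union
\[
S=G\,\cup\,Ge\,\cup\,(G/N)h\,\cup\,(G/N)f.
\]
Let $T:=S\setminus(G/N)h$.
This is the submonoid generated by $B:=\{a^{\pm1},b^{\pm1},e,f\}$, and it has Green index $2$.
Both $S$ and $T$ are unions of groups, and $T\cap BC=\{f\}$.

To see that $T$ is not finitely presented, consider the finitely generated submonoid $T':=G\cup Ge\cup Gf$ of $M\times\{1,h\}$.
For a subgroup $L$ of $G$, let $\kappa_L$ be the equivalence on $T'$ that identifies $gf$ with $g'f$ whenever $gL=g'L$, and makes no other identifications.
It is a congruence, because the elements of $Gf$ are left zeros of $T'$, left multiplication by $G$ permutes the left cosets of $L$, and left multiplication by any other element is constant on $Gf$.
We have $T\cong T'/\kappa_N$.
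If $T$ were finitely presented, $\kappa_N$ would be a finitely generated congruence.
It would then be contained in $\kappa_L$ for some finitely generated $L\leq N$, forcing $L=N$, which is impossible.
\end{exa}

For $G=\langle a\rangle\cong\Z$, the monoid $S$ of Theorem \ref{thm-counter} is defined by the finite complete rewriting system
\[
aa^{-1}\to\ew,\qquad a^{-1}a\to\ew,\qquad ha\to ah,\qquad ha^{-1}\to a^{-1}h
\]
on $\{a,a^{-1},h,x\}$.
So neither the existence of such a system nor finite derivation type passes to subsemigroups of finite Green index.
That they fail to pass to extensions was shown in \cite{gmp}.

The same monoid marks a limit to the theorem of Mayr and Ru\v{s}kuc \cite{mr}.
For a field $K$, the algebra $K[S]$ is finitely presented, and $\{1,h\}$ generates it both as a left and as a right module over the finitely generated subalgebra $K[T]$.
Yet $K[T]$ is not finitely presented. Its ideal of relations is generated by differences of words, and if finitely many of these sufficed, they would form a presentation for $T$.
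Thus finite co-rank over the scalars cannot be weakened to finite generation, on both sides, over the subalgebra.

Neither of our counterexamples is an inverse semigroup, which suggests the following:

\begin{que}
Let $S$ be an inverse semigroup that is finitely presented as a semigroup, and let $T$ be an inverse subsemigroup of finite Green index. Is $T$ finitely presented as a semigroup?
\end{que}

Lastly, Corollary \ref{cor-ideals} remains true with finite derivation type in place of finite presentability \cite{gmp2}. We do not know whether the same can be said of Theorem \ref{thm-groups}:

\begin{que}
If $S$ has finite derivation type and $T$ has finite Green index in $S$, do the relative Sch\"utzenberger groups of $S\setminus T$ have finite derivation type?
\end{que}

\end{document}
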